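\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\hyp{\mathcal H}
\def\hypbar{\overline{\mathcal H}}
\def\calo{\mathcal O}
\def\calz{\mathcal Z}
\def\Pic{{\rm Pic}}
\def\Disc{{\rm Disc}}
\def\CC{\mathbb C}
\def\PP{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The discriminant and the Picard group\\
of the stack of stable hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In \cite{cornalba}, Cornalba gave generators and relations for the Picard group of the stack $\hypbar_g$ of stable hyperelliptic curves of genus $g\ge 2$ over $\CC$. His proof starts from the Picard group of the open substack $\hyp_g$ of smooth curves, computed by Arsie and Vistoli \cite{arsivi}, and extends to $\hypbar_g$ a generator $\calz$ found by Gorchinskiy and Viviani \cite{gorvi}. It then takes from Cornalba and Harris \cite{corhar} the independence of the boundary classes, together with $g$ complete test families and their intersection numbers, and finds the relation by computing the degree of $\calz$ on each family. The purpose of this note is to prove the theorem directly, with no test families, no intersection theory, and no prior knowledge of $\Pic(\hyp_g)$. The point is that an equation $y^2=f(x)$ singles out a generator of $\calz$, and that \textit{this remains a generator when some of the roots of $f$ come together}. The coefficients of Cornalba's relation are therefore just the orders of vanishing of the discriminant of $f$, and there are no further relations because the discriminant is irreducible.

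Two of the ideas used here are borrowed. The discriminant is known to trivialize a power of the Hodge line bundle on $\hyp_g$, and the behaviour of that trivialization at the boundary was studied by Kausz \cite{kausz}, Maugeais \cite{maugeais} and Yamaki \cite{yamaki}. We apply their idea to $\calz$, where it becomes easier, since no basis of differentials has to be followed through the degeneration. The argument with weights below is a bare-hands version of the equivariant computation in \cite{arsivi}.

We need only the standard description of $\hypbar_g$ (see \cite[\S 4]{corhar}, \cite{harmum}). It is a smooth irreducible Deligne-Mumford stack. Its points are the stable models $C$ of the admissible double coverings of stable $(2g+2)$-pointed curves $\Gamma$ of genus zero, and $\Gamma$ determines $C$. The boundary is a normal crossings divisor with $g$ irreducible components $B_2,\dots,B_{g+1}$. Outside a locus of codimension two in $\hypbar_g$, the curve $\Gamma$ has at most one node; if it has one, then $C$ lies on $B_k$ when the two components of $\Gamma$ carry $k$ and $2g+2-k$ marked points. For $3\le k\le g$, the part of $C$ lying over the component with $k$ points is called the \textit{tail}. The classes of $B_2$, $B_{2i+2}$ and $B_{2j+1}$, where $i,j\ge 1$, are the \textit{boundary classes} $\xi_{irr}$, $\xi_i$ and $\delta_j$. Near a node of a fiber, the universal curve has an analytic equation $pq=h$, where $h$ is a local equation for a branch of the boundary. So the universal curve is smooth, and a family over a disk with smooth total space meets each branch of the boundary transversely.

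To treat all cases at once, put
$$
w=\begin{cases}2&\text{for $g$ even,}\\ 1&\text{for $g$ odd,}\end{cases}
\qquad\qquad
e_k=\begin{cases}1/2&\text{for $k=2$,}\\ 1&\text{for $k>2$ even,}\\ 2&\text{for $k$ odd,}\end{cases}
$$
and set $m=w(g+1)/2$ and $N=(8g+4)/w$. Let $\alpha:X\to S$ be the universal curve over a scheme $S$ \'etale over $\hypbar_g$. Write $W\subset X$ for the closure of the locus of Weierstrass points of the smooth fibers; being fixed pointwise by the hyperelliptic involution, it contains no component of a fiber. Write $T_k\subset X$ for the closure of the union of the tails over $B_k$. Following \cite{gorvi} and \cite{cornalba}, define
\begin{equation}\label{defz}
D=\frac{w}{2}\Big((g-1)W+\sum_{k=3}^{g}e_k(g+1-k)T_k\Big),\qquad
M=\omega_\alpha^m(-D),\qquad \calz=\alpha_*M.
\end{equation}
The coefficients of $D$ are integers. We shall check along the way that $\calz$ is a line bundle on $\hypbar_g$. Its class, which we denote by $\zeta$, is the one called $\zeta$ in \cite{cornalba} for even $g$, and $\zeta'$ for odd $g$.

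\begin{thm}[Cornalba]\label{mainthm}
For every $g\ge 2$, the class $\zeta$ and the boundary classes generate $\Pic(\hypbar_g)$, and the relations among them are exactly the integer multiples of
\begin{equation}\label{relation}
N\zeta=\xi_{irr}+2\sum_{i=1}^{\lfloor\frac{g-1}{2}\rfloor}(i+1)(2i+1)\xi_i
+4\sum_{j=1}^{\lfloor\frac{g}{2}\rfloor}j(2j+1)\delta_j ,
\end{equation}
where $N=4g+2$ for even $g$ and $N=8g+4$ for odd $g$. Consequently $\Pic(\hypbar_g)$ is a free abelian group of rank $g$.
\end{thm}
Notice that the right-hand side of (\ref{relation}) is the class of $\sum e_k\,k(k-1)B_k$.

Before giving the proof, we recall some classical facts about equations. The discriminant $\Disc$ of binary forms of degree $2g+2$ is an irreducible $SL_2$-invariant polynomial, homogeneous of degree $4g+2$. Let $U$ be the complement of its zero locus in the affine space of forms. By unique factorization, all line bundles on $U$ are trivial, and every unit on $U$ is a constant times a power of $\Disc$. We write forms as polynomials $f(x)$, and let $C_f$ be the smooth complete curve $y^2=f(x)$, for $f\in U$. Any family of smooth hyperelliptic curves is a double covering of a family of smooth rational curves \cite[Theorem 5.5]{lonkle}, and hence is \'etale locally pulled back from $U$. By the uniqueness of the hyperelliptic pencil, the isomorphisms $\varphi:C_f\to C_{\tilde f}$ are the maps
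\begin{equation}\label{iso}
\varphi(x,y)=\left(\frac{ax+b}{cx+d},\ \frac{uy}{(cx+d)^{g+1}}\right),\qquad
A=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SL_2,\quad u\in\CC^*,
\end{equation}
where $\tilde f\circ A=u^2f$ as binary forms.

If $P$ is the divisor of poles of $x$ on $C_f$, the divisors of $dx$ and $y$ are $W-2P$ and $W-(g+1)P$. Therefore
$$
\sigma_f=\frac{(dx)^m}{y^w}
$$
has divisor $(m-w)W=\frac w2(g-1)W$; that is, it trivializes $M$ on $C_f$. All we need to know about the boundary is contained in the next lemma, which is proved at the end of the note.

\begin{lemma}\label{mainlemma}
Let $C$ be a point of $B_k$ for which $\Gamma$ has a single node. There is a family of stable hyperelliptic curves over a disk, transverse to $B_k$, with fiber $C$ at $t=0$ and smooth fibers $C_{f_t}$ for $t\ne 0$, such that
\begin{itemize}
\item[{\rm (i)}] $\Disc(f_t)$ vanishes to order $e_k\,k(k-1)$ at $t=0$;
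\item[{\rm (ii)}] $\sigma_{f_t}$ extends to a nowhere vanishing section of the pullback of $M$ to the total space.
\end{itemize}
\end{lemma}
The lemma shows, first of all, that $\calz$ is a line bundle. Indeed, $M$ is trivial on the fibers of $\alpha$ outside a locus of codimension two in $S$. Away from that locus, by Grauert's theorem, $M$ is isomorphic to the pullback of a line bundle on the base. As $S$ and $X$ are smooth, both the line bundle and the isomorphism extend across codimension two. Since $\alpha_*\calo_X=\calo_S$, the extended line bundle is $\calz$, and $M=\alpha^*\calz$. Thus, for any family, trivializing $M$ on the total space is the same as trivializing $\calz$ on the base. In particular $\sigma$ trivializes $\calz$ on $U$, and also on the whole disk of the lemma.

\medskip
\noindent\textit{Proof of Theorem \ref{mainthm}}. Let $L$ be a line bundle on $\hypbar_g$, and $s$ a trivialization of its pullback to $U$. Say that $s$ has \textit{weight} $r$ if $\varphi^*s_{\tilde f}=u^rs_f$ for all $A$, $u$ and $f$ in (\ref{iso}). Then $s$ comes from a trivialization of $L$ on $\hyp_g$ if and only if it has weight zero, for this is the condition under which the sections obtained from different local equations of a family agree. Since $\varphi^*dx=dx/(cx+d)^2$, the weight of $\sigma$ is $-w$, while the weight of the function $\Disc$ is $2(4g+2)=wN$. Hence
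$$
\Lambda=\Disc\cdot\sigma^N
$$
trivializes $\calz^N$ on $\hyp_g$. By Lemma \ref{mainlemma}, its divisor on $\hypbar_g$ is $\sum e_k\,k(k-1)B_k$. This proves (\ref{relation}).

Any relation between $\zeta$ and the boundary classes comes from a rational section of some power $\calz^n$ whose divisor is supported on the boundary. On $U$, this section is a constant times $\Disc^\ell\cdot\sigma^n$ for some integer $\ell$. Its weight is zero, so $n=\ell N$, and the section is a constant times $\Lambda^\ell$. The relation is therefore $\ell$ times (\ref{relation}).

Now let $L$ be arbitrary, and choose a trivialization $s$ on $U$. We have $\varphi^*s_{\tilde f}=\chi(A,u,f)s_f$, where $\chi$ is a unit on $SL_2\times\CC^*\times U$. Units on the affine line are constant and $SL_2$ is generated by elementary matrices, so $\chi$ does not depend on $A$. As an invertible Laurent polynomial in $u$, it equals $\chi_0(f)u^r$ for some $r$, and taking $A=I$, $u=1$ gives $\chi_0=1$. Thus $s$ has weight $r$. If $g$ is even, the pair $A=-I$, $u=-1$ gives the identity of $C_f$, so $r$ is even. In all cases, then, $w$ divides $r$, and $s\,\sigma^{r/w}$ has weight zero. It follows that $L\otimes\calz^{r/w}$ is trivial on $\hyp_g$ and, since $\hypbar_g$ is smooth, that its class is an integral combination of boundary classes.

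Finally, $\xi_{irr}$ has coefficient $1$ in (\ref{relation}), so $\zeta$ and the other $g-1$ boundary classes form a basis of $\Pic(\hypbar_g)$.
\hfill q.e.d.

\medskip
Since $\Pic(\hyp_g)$ is the quotient of $\Pic(\hypbar_g)$ by the boundary classes, the results of Arsie and Vistoli and of Gorchinskiy and Viviani over $\CC$ now appear as a consequence.

\begin{cor}[\cite{arsivi}, \cite{gorvi}]
The group $\Pic(\hyp_g)$ is cyclic of order $N$, with generator $\zeta$.
\end{cor}
It remains to write down the families of Lemma \ref{mainlemma}. They are the familiar ones in which $k$ branch points collide.

\medskip
\noindent\textit{Proof of Lemma \ref{mainlemma}}. Choose a coordinate $v$ on a component of $\Gamma$ with $k$ marked points, and a coordinate $x$ on the other component, so that the node is $v=\infty$, $x=0$, and the point $x=\infty$ is not marked. Let $a_1,\dots,a_k$ be the marked points of the first component; if $k=2$, we arrange that they are $1$ and $-1$. Let $Q(x)$ be the monic polynomial with simple roots at the marked points of the second, so that $Q(0)\ne 0$. For $t$ in a small disk, set $\tau=t^{e_k}$ and
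$$
f_t(x)=Q(x)\prod_{\nu=1}^k(x-\tau a_\nu);
$$
for $k=2$ this means $f_t=Q(x)(x^2-t)$. Up to sign, $\Disc(f_t)$ is the product of the differences of all ordered pairs of distinct roots. Exactly $k(k-1)$ of these differences are nonzero constant multiples of $\tau$, and the others have nonzero limits. This gives (i).

If $k=2$, the double covering $X$ of $\PP^1\times\text{disk}$ defined by $y^2=f_t(x)$ is smooth, and its central fiber is the irreducible curve $C$. At a general point of $C$, neither $dx$ nor $y$ has a zero or a pole, so the divisor of $\sigma_{f_t}$ is $\frac w2(g-1)W$. This settles the case $k=2$.

If $k\ge 3$, put $z=1/v$, and let $Y$ be the surface $xz=\tau$ in $\PP^1\times\PP^1\times\text{disk}$. Its central fiber is $\Gamma$, and the other fibers are copies of the $x$-line. Let $X$ be the normalization of $Y$ in the double covering $y^2=f_t(x)$. Over the region $x\ne 0$, the surface $X$ is given by this same equation, with the usual chart at $x=\infty$. Over the region $v\ne\infty$, it is given by
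$$
y_1^2=Q(\tau v)\prod(v-a_\nu),\qquad\text{where}\quad x=\tau v,\quad y=\tau^{k/2}y_1;
$$
here $\tau^{k/2}$ is an integral power of $t$. Both pieces are smooth over the disk, because the right-hand sides have only simple roots in the respective regions. The only point of $Y$ not yet accounted for is the node $x=z=t=0$, near which
$$
f_t=x^k\,Q(x)\prod(1-a_\nu z)
$$
is $x^k$ times the square of an analytic unit. If $k$ is even, $X$ therefore consists locally of two copies of $xz=t$. If $k$ is odd, $X$ is obtained from $xz=t^2$ by extracting a square root of $x$ and normalizing; so it is the surface $pq=t$, with $x=p^2$ and $z=q^2$. In either case the central fiber of $X$ is the admissible double covering of $\Gamma$, which is stable because $k\ge 3$, and hence is $C$. Moreover $X$ is smooth, so the family is transverse to $B_k$.

The two expressions
$$
\sigma_{f_t}=\frac{(dx)^m}{y^w}=t^{\frac w2e_k(g+1-k)}\,\frac{(dv)^m}{y_1^w}
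$$
show that $\sigma_{f_t}$ has order zero along the component of $C$ over the $x$-line, and order $\frac w2e_k(g+1-k)$ along the component over the $v$-line. For $k=g+1$ both orders are zero; for $k\le g$ the second component is the tail, which by transversality is the pullback of $T_k$. Comparing with (\ref{defz}), we see that the divisor of $\sigma_{f_t}$ is exactly the pullback of $D$, which is (ii).

\hfill q.e.d.

\end{document}
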